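# A Short Proof of the Fixed-Point Theorems for Generalized Approximate Message Passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rangan, Schniter, Riegler, Fletcher and Cevher showed that, for an arbitrary transform matrix, sum-product generalized approximate message passing (GAMP) is an ADMM-type iteration for a Bethe-type free energy, and that its fixed points are critical points of that energy. We give a shorter proof of the whole theorem. It rests on one exact identity, obtained by completing a square and averaging. The update rules follow by substitution. At a fixed point, the identity writes the change in the Lagrangian as a sum of terms that each vanish to first order, so no functional chain rule is needed. Before averaging, the same square proves the companion theorem for max-sum GAMP.

## I. Introduction

Let $A\in\mathbb R^{m\times n}$, and let $f_x(x)=\sum_j f_{x_j}(x_j)$ and $f_z(z)=\sum_i f_{z_i}(z_i)$ be separable penalties. We are concerned with the problem

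$$
\min_{x,z}\ F(x,z):=f_x(x)+f_z(z)\qquad\text{s.t. } z=Ax, \tag{1}
$$

and with the marginals of the density proportional to $e^{-F(x,Ax)}$. In a generalized linear model, $e^{-f_x}$ is the prior and $e^{-f_z}$ is the likelihood. The two tasks are then MAP estimation and posterior inference.

The GAMP algorithm [2], which extends the approximate message passing of [3], has a max-sum version for the first task and a sum-product version for the second. Its behavior is known precisely for large Gaussian matrices [4], while for other matrices it can diverge [5]. Rangan et al. [1] described its updates and fixed points for every $A$. Their main result, Theorem 2 of [1], concerns the sum-product version, and their Theorem 1 concerns the max-sum version. We reprove both and keep their numbering.

The proof of Theorem 2 in [1] is the only proof of the full statement that we know. It has two separate parts. The first identifies the input update by an induction and a series of rewritings. The second obtains criticality through six equivalences between functional derivatives, including a chain rule through the variance constraint. In both parts the output side is left to analogy.

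We replace both parts by one identity, Lemma 1, which holds at every iteration and has the form

$$
\text{augmented Lagrangian}=\text{constant}+D(b_x\|b_x^{t+1})+D(b_z\|b_z^{t})+R .
$$

Here $b_x,b_z$ are trial densities, $b_x^{t+1},b_z^t$ are the GAMP beliefs, and $R$ is an explicit second-order function of the variances. The two minimizations, the gradient formula and the criticality of fixed points are all read from this identity. The only outside facts used are Gibbs' inequality and dominated convergence.

Several earlier works are close to ours. Krzakala et al. [6] identified the energy as a limiting Bethe free energy. They obtained the GAMP fixed-point equations by differentiating a function of five parameter vectors, and [7] does the same for matrix factorization. That argument is brief, but it does not address the individual updates or variations over all densities. In [8], the GAMP precisions appear as gradients of the Gaussian entropy term. Slock and coauthors [9], [10] design variants of GAMP from an augmented Lagrangian with multipliers for both the mean and the variance constraints. The left side of our identity is a Lagrangian of that type.

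The ingredients of our proof are standard. Completing the square, splitting a second moment into bias and variance, and Gibbs' inequality already appear in the treatment of the input update in [1]. Measuring an energy relative to the current beliefs is the idea behind the reparameterization view of belief propagation [11] and Csiszár's Pythagorean identity [12]. Our contribution is the joint identity with its exact remainder, which we have not seen stated before, and its use in place of the variational calculation.

## II. Review of GAMP and Related Methods

### A. Generalized Approximate Message Passing

The symbol $\odot$ denotes the componentwise product. Quotients and inequalities between vectors are also componentwise. Put $S=A\odot A$ and $\|u\|_\tau^2=\sum_i u_i^2/\tau_i$. Starting from $x^0$, $\tau_x^0$ and $s^{-1}=0$, iteration $t$ of GAMP computes

$$
\tau_p^t=S\tau_x^t,\qquad p^t=Ax^t-\tau_p^t\odot s^{t-1}, \tag{2a}
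$$

$$
(z^t,\tau_z^t)=G(f_z,p^t,\tau_p^t), \tag{2b}
$$

$$
s^t=(z^t-p^t)/\tau_p^t,\qquad \tau_s^t=(\mathbf 1-\tau_z^t/\tau_p^t)/\tau_p^t, \tag{2c}
$$

$$
\tau_r^t=\mathbf 1/(S^T\tau_s^t),\qquad r^t=x^t+\tau_r^t\odot A^Ts^t, \tag{2d}
$$

$$
(x^{t+1},\tau_x^{t+1})=G(f_x,r^t,\tau_r^t). \tag{2e}
$$

The two versions differ only in the map $G$.

*Max-sum GAMP.* As in [1], the penalties are convex and twice differentiable, and

$$
G(f,r,\tau)=\big(\operatorname{prox}_{\tau f}(r),\ \tau\odot\operatorname{prox}'_{\tau f}(r)\big),\qquad
\operatorname{prox}_{\tau f}(r)=\arg\min_u\big[f(u)+\tfrac12\|u-r\|_\tau^2\big].
$$

The derivative is taken componentwise in $r$.

*Sum-product GAMP.* The penalties need only be measurable and may take the value $+\infty$. Steps (2b) and (2e) return the vectors of means and variances of the *beliefs*

$$
b_z^t(z)\propto e^{-f_z(z)-\frac12\|z-p^t\|^2_{\tau_p^t}},\qquad
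b_x^{t+1}(x)\propto e^{-f_x(x)-\frac12\|x-r^t\|^2_{\tau_r^t}}. \tag{3}
$$

We assume, as [1] does implicitly, that the iteration is well defined. This means that $\tau_p^t$ and $\tau_r^t$ are finite and positive and, for sum-product GAMP, that the beliefs are normalizable with finite second moments. A *fixed point* is a state $(x^t,\tau_x^t,s^{t-1})$ that one pass of (2) reproduces.

### B. Alternating Direction Method of Multipliers

Problem (1) has the Lagrangian

$$
L(x,z,s)=F(x,z)+s^T(z-Ax). \tag{4}
$$

ADMM [13] minimizes $L$ plus a quadratic penalty over $x$ and $z$ in turn, and then moves $s$ along the residual $z-Ax$. One completed square links this scheme to GAMP.

Fix $t$ and drop it from $p,r,\tau_p,\tau_r,\tau_s,\tau_z$. For any $s\in\mathbb R^m$, define the centers

$$
c_x(s)=r-\tau_r\odot A^Ts,\qquad c_z(s)=p+\tau_p\odot s. \tag{5}
$$

Write $\doteq$ for equality up to a finite constant, which may depend on $t$ and $s$. Then, as functions of $(x,z)$,

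$$
\tfrac12\|x-r\|_{\tau_r}^2+\tfrac12\|z-p\|_{\tau_p}^2
\doteq s^T(z-Ax)+\tfrac12\|x-c_x(s)\|_{\tau_r}^2+\tfrac12\|z-c_z(s)\|_{\tau_p}^2, \tag{6}
$$

because moving the centers adds $s^TAx$ to the first square and $-s^Tz$ to the second.

The definitions of $r^t$, $s^t$ and $p^t$ in (2) say exactly that

$$
c_x(s^t)=x^t,\qquad c_z(s^t)=z^t,\qquad c_z(s^{t-1})=Ax^t. \tag{7}
$$

Subtracting the last two equations gives the ADMM dual step

$$
s^t=s^{t-1}+(z^t-Ax^t)/\tau_p^t. \tag{8}
$$

At a fixed point, write $\hat x=x^t=x^{t+1}$, $\hat z=z^t$ and $s=s^{t-1}=s^t$. Then (7) becomes

$$
c_x(s)=\hat x,\qquad c_z(s)=\hat z=A\hat x. \tag{9}
$$

## III. Fixed Points of Max-Sum GAMP

Let $d_x$ and $d_z$ be the vectors of second derivatives of the scalar penalties at $\hat x$ and $\hat z$. When they are positive, define

$$
Q_x=\big(\operatorname{Diag}(d_x)+A^T\operatorname{Diag}(d_z)A\big)^{-1},\qquad
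Q_z=\big(\operatorname{Diag}(d_z)^{-1}+A\operatorname{Diag}(d_x)^{-1}A^T\big)^{-1}. \tag{10}
$$

**Theorem 1** ([1]). *The max-sum iterates satisfy (8) and*

$$
x^{t+1}=\arg\min_x\Big[L(x,z^t,s^t)+\tfrac12\|x-x^t\|^2_{\tau_r^t}\Big], \tag{11a}
$$

$$
z^t=\arg\min_z\Big[L(x^t,z,s^{t-1})+\tfrac12\|z-Ax^t\|^2_{\tau_p^t}\Big]. \tag{11b}
$$

*At a fixed point, $\hat z=A\hat x$ and $\nabla_xL(\hat x,\hat z,s)=0$, $\nabla_zL(\hat x,\hat z,s)=0$. Whenever (10) is defined, $\tau_x$ and $\tau_s$ are the approximate diagonals of $Q_x$ and $Q_z$ in the sense of Appendix A.*

*Proof.* See Appendix B. ∎

The proof takes the minimizer of each side of (6) after adding $F$. For sum-product GAMP we take the expectation of each side instead.

## IV. Fixed Points of Sum-Product GAMP

### A. Bethe Free Energy

Let $D(b\|g)=\int b\log(b/g)$, where $g$ need not be normalized. For densities $b_x$ on $\mathbb R^n$ and $b_z$ on $\mathbb R^m$, abbreviate the vectors of means and componentwise variances by

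$$
\mu_x=\mathbb E(x|b_x),\quad v_x=\operatorname{var}(x|b_x),\quad
\mu_z=\mathbb E(z|b_z),\quad v_z=\operatorname{var}(z|b_z).
$$

For $\tau>0$ in $\mathbb R^m$, the large-system-limit Bethe free energy of [1] is

$$
J_{\rm SP}(b_x,b_z,\tau)=D(b_x\|e^{-f_x})+D(b_z\|e^{-f_z})+H_{\rm gauss}(b_z,\tau), \tag{12}
$$

$$
H_{\rm gauss}(b_z,\tau)=\frac12\sum_{i=1}^m\Big[\frac{v_{z_i}}{\tau_i}+\log(2\pi\tau_i)\Big]. \tag{13}
$$

The associated optimization is

$$
\min_{b_x,b_z,\tau}J_{\rm SP}(b_x,b_z,\tau)\qquad\text{s.t. }\ \mu_z=A\mu_x,\quad \tau=Sv_x. \tag{14}
$$

Call $b_x$ *admissible* if it has finite second moments and $D(b_x\|e^{-f_x})$ is finite, and likewise for $b_z$. These are the densities at which the energy is defined and finite, and all minimizations below range over them. The beliefs (3) are admissible, since their log-ratios to $e^{-f_x}$ and $e^{-f_z}$ are quadratic polynomials.

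We do not require trial densities to be products. The beliefs are products, so our conclusions also hold under that restriction.

### B. GAMP Optimization

Define the Lagrangian for the mean constraint, and its form with $\tau$ eliminated, by

$$
L_{\rm SP}(b_x,b_z,\tau,s)=J_{\rm SP}(b_x,b_z,\tau)+s^T(\mu_z-A\mu_x), \tag{15}
$$

$$
\widetilde L_{\rm SP}(b_x,b_z,s)=L_{\rm SP}(b_x,b_z,Sv_x,s). \tag{16}
$$

Following [1, Appendix C], a feasible point $(\hat b_x,\hat b_z,\tau)$ of (14) is *critical* if, for some $s$, the directional derivatives of $\widetilde L_{\rm SP}$ vanish there. That is,

$$
\widetilde L_{\rm SP}(\hat b_x+\epsilon\Delta b_x,\ \hat b_z+\epsilon\Delta b_z,\ s)-\widetilde L_{\rm SP}(\hat b_x,\hat b_z,s)=o(\epsilon)\qquad(\epsilon\downarrow0)
$$

whenever the perturbed densities are admissible for all small $\epsilon>0$. This covers every direction in which the difference quotient is finite. It includes perturbations of one belief, or of one factor of a belief. Two-sided derivatives follow by reversing the direction.

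Finally, define the remainder

$$
R(\tau,v_z)=\frac12\sum_{i=1}^m\Big[\log(1+\delta_i)-\delta_i+\delta_i\Big(\frac{\tau_{z_i}}{\tau_{p_i}}-\frac{v_{z_i}}{\tau_i}\Big)\Big],\qquad \delta_i=\frac{\tau_i}{\tau_{p_i}}-1. \tag{17}
$$

It vanishes when $\tau=\tau_p$, and it is of second order in $(\tau-\tau_p,\ v_z-\tau_z)$.

The algorithm does not define $b_x^0$. At $t=0$ we read its mean and variance as $x^0$ and $\tau_x^0$, and omit the constant $D(b_x^0\|e^{-f_x})$.

**Theorem 2** ([1], with (20) added). *For any $A$, the input update of sum-product GAMP satisfies*

$$
b_x^{t+1}=\arg\min_{b_x}\Big[L_{\rm SP}(b_x,b_z^t,\tau_p^t,s^t)+\tfrac12(\tau_s^t)^TSv_x+\tfrac12\|\mu_x-\mathbb E(x|b_x^t)\|^2_{\tau_r^t}\Big], \tag{18}
$$

*and the output update is equivalent to*

$$
\tau_p^t=S\operatorname{var}(x|b_x^t), \tag{19a}
$$

$$
b_z^t=\arg\min_{b_z}\Big[L_{\rm SP}(b_x^t,b_z,\tau_p^t,s^{t-1})+\tfrac12\|\mu_z-A\,\mathbb E(x|b_x^t)\|^2_{\tau_p^t}\Big], \tag{19b}
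$$

$$
s^t=s^{t-1}+\big[\mathbb E(z|b_z^t)-A\,\mathbb E(x|b_x^t)\big]/\tau_p^t, \tag{19c}
$$

$$
\tau_s^t=2\nabla_\tau L_{\rm SP}(b_x^t,b_z^t,\tau_p^t,s^t). \tag{19d}
$$

*Both minimizers are unique. At any fixed point, the beliefs $\hat b_x,\hat b_z$ and the vector $\tau_p$ form a critical point of (14). Moreover, for all admissible $b_x,b_z$,*

$$
\begin{aligned}
\widetilde L_{\rm SP}(b_x,b_z,s)-\widetilde L_{\rm SP}(\hat b_x,\hat b_z,s)
={}&D(b_x\|\hat b_x)+D(b_z\|\hat b_z)+R(Sv_x,v_z)\\
&-\tfrac12\|\mu_x-\hat x\|^2_{\tau_r}-\tfrac12\|\mu_z-\hat z\|^2_{\tau_p}.
\end{aligned} \tag{20}
$$

*Proof.* See Appendix C. ∎

Formula (20) explains the criticality: none of its five terms has a first-order part. It is also exact far from the fixed point. For feasible beliefs, its left side is the difference of the two free energies.

## Conclusions

Both theorems of [1] come from the completed square (6). Minimizing gives the max-sum theorem and averaging gives the sum-product theorem. The averaged form also yields the exact energy difference (20).

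As in [1], nothing here asserts that GAMP converges or that its sum-product fixed points are minima. Formula (20) does reduce the latter question to a comparison between two relative entropies and explicit functions of the first two moments.

## Appendix A. Approximate Diagonals

For $d_x,d_z>0$, the *approximate diagonals* of $Q_x$ and $Q_z$ are the positive vectors $\xi_x,\xi_z$ that solve

$$
\mathbf 1/\xi_x=d_x+S^T\xi_z,\qquad \mathbf 1/\xi_z=\mathbf 1/d_z+S\xi_x. \tag{21}
$$

The name is motivated by the random-matrix results of [14], which we do not use. Appendix A of [1] prints $\mathbf 1/d_x$ in place of $d_x$. This is a misprint, as the case $A=0$ shows, and the proof in [1] derives (21).

There is at most one positive solution. Given two, let $\lambda=\max_j\xi_{x_j}/\xi'_{x_j}$, and suppose $\lambda>1$. The second equation gives $\xi_z>\xi_z'/\lambda$. The first then gives $\xi_x<\lambda\xi_x'$ in every component, contradicting the choice of $\lambda$. Hence $\xi_x\le\xi_x'$, and by symmetry the solutions agree.

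## Appendix B. Proof of Theorem 1

Add $F(x,z)$ to both sides of (6). By (2b) and (2e), the left side has the unique minimizer $(x^{t+1},z^t)$. The right side is

$$
L(x,z,s)+\tfrac12\|x-c_x(s)\|^2_{\tau_r}+\tfrac12\|z-c_z(s)\|^2_{\tau_p},
$$

which separates in $x$ and $z$. By (7), the choice $s=s^t$ gives (11a), and $s=s^{t-1}$ gives (11b).

At a fixed point, (9) gives $\hat z=A\hat x$ and shows that both squares are centered at the minimizer $(\hat x,\hat z)$. Their gradients vanish there, and hence so do those of $L$.

For a scalar penalty, $u=\operatorname{prox}_{\tau f}(r)$ solves $u+\tau f'(u)=r$, so $\operatorname{prox}'_{\tau f}(r)=1/(1+\tau f''(u))$. At a fixed point, therefore,

$$
\mathbf 1/\tau_x=d_x+\mathbf 1/\tau_r=d_x+S^T\tau_s,\qquad
\tau_z/\tau_p=\mathbf 1/(\mathbf 1+\tau_p\odot d_z).
$$

Substituting the second equation into (2c) gives $\mathbf 1/\tau_s=\mathbf 1/d_z+S\tau_x$. Thus $(\tau_x,\tau_s)$ is the positive solution of (21). ∎

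## Appendix C. Proof of Theorem 2

### A. The Identity

**Lemma 1.** *For each iteration $t$ and each $s\in\mathbb R^m$, there is a finite constant $C$ such that, for all admissible $b_x,b_z$ and all $\tau>0$,*

$$
\begin{aligned}
&L_{\rm SP}(b_x,b_z,\tau,s)+\tfrac12\tau_s^T(Sv_x-\tau)+\tfrac12\|\mu_x-c_x(s)\|^2_{\tau_r}+\tfrac12\|\mu_z-c_z(s)\|^2_{\tau_p}\\
&\qquad=C+D(b_x\|b_x^{t+1})+D(b_z\|b_z^t)+R(\tau,v_z).
\end{aligned} \tag{22}
$$

*Proof.* By (3), the left side of (6) equals $\log\big[e^{-F}/(b_x^{t+1}b_z^t)\big]$ up to a constant. Average (6) against $b_x(x)b_z(z)$, splitting each mean square into squared bias and variance:

$$
\begin{aligned}
D(b_x\|b_x^{t+1})+D(b_z\|b_z^t)\doteq{}&D(b_x\|e^{-f_x})+D(b_z\|e^{-f_z})+s^T(\mu_z-A\mu_x)\\
&+\tfrac12\|\mu_x-c_x(s)\|^2_{\tau_r}+\tfrac12(\mathbf 1/\tau_r)^Tv_x\\
&+\tfrac12\|\mu_z-c_z(s)\|^2_{\tau_p}+\tfrac12(\mathbf 1/\tau_p)^Tv_z.
\end{aligned}
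$$

Since $\mathbf 1/\tau_r=S^T\tau_s$ and $H_{\rm gauss}(b_z,\tau_p)\doteq\frac12(\mathbf 1/\tau_p)^Tv_z$, this is (22) for $\tau=\tau_p$.

Changing the argument $\tau$ from $\tau_p$ to a general value adds to the left side of (22) half the sum over $i$ of

$$
v_{z_i}\Big(\frac1{\tau_i}-\frac1{\tau_{p_i}}\Big)+\log\frac{\tau_i}{\tau_{p_i}}-\tau_{s_i}(\tau_i-\tau_{p_i})
=-\delta_i\frac{v_{z_i}}{\tau_i}+\log(1+\delta_i)-\delta_i\Big(1-\frac{\tau_{z_i}}{\tau_{p_i}}\Big),
$$

where we used (2c). The total is $R(\tau,v_z)$. ∎

### B. Equivalence of the Updates

The vectors $x^t,\tau_x^t,z^t,\tau_z^t$ are by definition the moments of the beliefs. So (19a) is the first equation of (2a), and (19c) is (8). The other three statements are substitutions in (22).

- Take $\tau=\tau_p$ and $s=s^t$. By (7), the terms on the left that depend on $b_x$ are those of (18). The only such term on the right is $D(b_x\|b_x^{t+1})$. By Gibbs' inequality it is nonnegative, and it vanishes only at $b_x=b_x^{t+1}$. This proves (18).
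- Take $\tau=\tau_p$ and $s=s^{t-1}$. By (7), the terms on the left that depend on $b_z$ are those of (19b). The only such term on the right is $D(b_z\|b_z^t)$. This proves (19b).
- Take $b_z=b_z^t$, so that $v_z=\tau_z$ and $R=O(\|\tau-\tau_p\|^2)$. The left side then has zero $\tau$-gradient at $\tau_p$, which says that $\nabla_\tau L_{\rm SP}=\tau_s/2$. This gradient depends on neither $b_x$ nor $s$, so (19d) follows.

### C. Characterization of the Fixed Points

At a fixed point, $\hat b_x$ has mean $\hat x$ and variance $\tau_x$, and $\hat b_z$ has mean $\hat z$ and variance $\tau_z$. By (9) and (2a), the point $(\hat b_x,\hat b_z,\tau_p)$ is feasible for (14).

Put $\tau=Sv_x$ in (22) and use (9). Evaluating at $(\hat b_x,\hat b_z)$ shows that $C=\widetilde L_{\rm SP}(\hat b_x,\hat b_z,s)$. This proves (20).

Now move either or both beliefs along admissible lines $\hat b+\epsilon\Delta b$. The means and variances are polynomials in $\epsilon$, so they change by $O(\epsilon)$. Hence $R$ and the two squares in (20) are $O(\epsilon^2)$.

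For the two divergences, put $h=\Delta b/\hat b$ and $\varphi(u)=u\log u-u+1$. Admissibility ensures that $\Delta b=0$ almost everywhere on $\{\hat b=0\}$, so

$$
\frac1\epsilon D(\hat b+\epsilon\Delta b\,\|\,\hat b)=\int \hat b\,\frac{\varphi(1+\epsilon h)}{\epsilon}.
$$

The function $\varphi$ is convex, with $\varphi(1)=\varphi'(1)=0$. The integrand therefore decreases pointwise to $0$ as $\epsilon\downarrow0$. It is integrable for small $\epsilon$, by admissibility and (20), so the integral tends to $0$ by dominated convergence.

Thus the right side of (20) is $o(\epsilon)$, and the fixed point is critical. ∎

## References

[1] S. Rangan, P. Schniter, E. Riegler, A. K. Fletcher, and V. Cevher, "Fixed points of generalized approximate message passing with arbitrary matrices," arXiv:1301.6295; conference version in *Proc. IEEE ISIT*, 2013, pp. 664–668.

[2] S. Rangan, "Generalized approximate message passing for estimation with random linear mixing," in *Proc. IEEE ISIT*, 2011.

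[3] D. L. Donoho, A. Maleki, and A. Montanari, "Message-passing algorithms for compressed sensing," *Proc. Nat. Acad. Sci.*, vol. 106, no. 45, pp. 18914–18919, 2009.

[4] A. Javanmard and A. Montanari, "State evolution for general approximate message passing algorithms, with applications to spatial coupling," arXiv:1211.5164.

[5] S. Rangan, P. Schniter, and A. K. Fletcher, "On the convergence of approximate message passing with arbitrary matrices," in *Proc. IEEE ISIT*, 2014, pp. 236–240.

[6] F. Krzakala, A. Manoel, E. W. Tramel, and L. Zdeborová, "Variational free energies for compressed sensing," in *Proc. IEEE ISIT*, 2014, pp. 1499–1503; arXiv:1402.1384.

[7] Y. Kabashima, F. Krzakala, M. Mézard, A. Sakata, and L. Zdeborová, "Phase transitions and sample complexity in Bayes-optimal matrix factorization," arXiv:1402.1298.

[8] S. Rangan, A. K. Fletcher, P. Schniter, and U. S. Kamilov, "Inference for generalized linear models via alternating directions and Bethe free energy minimization," *IEEE Trans. Inform. Theory*, vol. 63, no. 1, pp. 676–697, 2017; arXiv:1501.01797.

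[9] C. Kurisummoottil Thomas, Z. Zhao, and D. Slock, "Towards convergent approximate message passing by alternating constrained minimization of Bethe free energy," in *Proc. IEEE ITW*, 2023.

[10] Z. Zhao, F. Xiao, C. K. Thomas, and D. Slock, "Reconciling AMP algorithms derived from belief propagation or the large system limit Bethe free energy," in *Proc. IEEE ICASSP*, 2025.

[11] M. J. Wainwright, T. Jaakkola, and A. S. Willsky, "Tree-based reparameterization for approximate inference on loopy graphs," in *Advances in Neural Information Processing Systems 14*, 2001, pp. 1001–1008.

[12] I. Csiszár, "I-divergence geometry of probability distributions and minimization problems," *Ann. Probab.*, vol. 3, no. 1, pp. 146–158, 1975.

[13] S. Boyd, N. Parikh, E. Chu, B. Peleato, and J. Eckstein, "Distributed optimization and statistical learning via the alternating direction method of multipliers," *Found. Trends Mach. Learn.*, vol. 3, no. 1, pp. 1–122, 2011.

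[14] W. Hachem, P. Loubaton, and J. Najim, "Deterministic equivalents for certain functionals of large random matrices," *Ann. Appl. Probab.*, vol. 17, no. 3, pp. 875–930, 2007.
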